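\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\cf}{\mathrm{cdim}_{CF}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Recovering Effective Hausdorff Dimension from Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective continued fraction dimension of a real can be much larger than
its effective Hausdorff dimension. We show that almost every change of origin
by a quadratic irrational nearly removes the difference. In particular, for
\emph{every} real $x$, the effective Hausdorff dimension of $x$ is the limit
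of the continued fraction dimensions of $x+\sqrt n$ over non-squares $n$. The
same is true of $x+n\sqrt2$ and of $2^{1/n}x$.

For the translates $x+j\sqrt2$ we prove a defect relation: the differences
between the two dimensions have sum at most $1$. Conversely, every
non-negative sequence with sum at most $1/8$ occurs. Any $k\ge2$ of these
translates determine the effective Hausdorff dimension within the factor
$(k+1)/(k-1)$, which is optimal. A computable $\theta$ can replace $\sqrt2$ in
the limit formula if and only if its irrationality exponent is $2$.

The proofs rest on two inequalities for simultaneous rational approximation
with independent denominators. They also show that a union of translates of
the continued fraction cylinders by multiples of $\sqrt2$ is faithful for
Hausdorff dimension exactly when infinitely many translates are used.
\end{abstract}

\section{Introduction}

Effective Hausdorff dimension, introduced by Lutz \cite{Lutz}, assigns to an
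individual real $x$ the rate $\cdim(x)$ at which it carries algorithmic
information \cite{Mayordomo}. This rate is read from an expansion of $x$, so
one has to ask how far it depends on the expansion. The choice of an integer
base does not matter (Staiger \cite{Staiger}), even under polynomial time
bounds (Hitchcock and Mayordomo \cite{HM}).

Continued fractions behave differently. Nandakumar and Vishnoi \cite{NV}
defined the effective continued fraction dimension $\cf$. Nandakumar, Akhil S
and Vishnoi \cite{NSV} characterized it by Kolmogorov complexity and proved
that $\cdim(x)\le\cf(x)$. They also found reals with $\cf(x)\ge 1/2$ and
$\cdim(x)$ arbitrarily small. The classical counterpart, due to Peres and
Torbin \cite{PT}, is that continued fraction cylinders are not
\emph{faithful}: covering by cylinders alone can overestimate the Hausdorff
dimension of a set. Nandakumar, Pulari and Akhil S \cite{NPS} went on to ask
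when the information rate survives a change of representation. They settled
the case of Cantor series, whose classical version is due to Albeverio,
Ivanenko, Lebid and Torbin \cite{AILT}. For continued fractions, Liu and Zhang
\cite{LZ} obtained a faithful family by admitting unions of consecutive
cylinders, which amounts to reading a partial quotient only in part.

In this work, we show that ordinary continued fractions, read in whole digits,
do determine the effective Hausdorff dimension of every real. Let $g$ be a
M\"obius map with computable coefficients. Then $x$ and $gx$ carry the same
information at every precision, and we call $\cf(gx)-\cdim(x)\ge0$ the
\emph{defect} of $g$ at $x$. The example of \cite{NSV} says that one defect
can be large. We prove that large defects are exceptional, whatever $x$ is.

Our first result concerns arithmetic progressions
(Theorem~\ref{thm:defect}). If $\theta$ is computable and has irrationality
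exponent $2$, then every real $x$ satisfies
\begin{equation}\label{eq:intro1}
 \sum_{j\in\Q}\bigl(\cf(x+j\theta)-\cdim(x)\bigr)\le 1,
\end{equation}
and for every set $J$ of $k\ge2$ rationals,
\begin{equation}\label{eq:intro2}
 \cdim(x)\le\min_{j\in J}\cf(x+j\theta)\le\frac{k+1}{k-1}\,\cdim(x).
\end{equation}
By Roth's theorem \cite{Roth}, $\theta$ may be any real algebraic irrational.
Thus $\cf(x)$ is not bounded by any multiple of $\cdim(x)$, but the smaller of
$\cf(x)$ and $\cf(x+\sqrt2)$ never exceeds $3\,\cdim(x)$.

Our second result is that, for each $x$ and $\varepsilon>0$, the real
algebraic M\"obius maps with defect greater than $\varepsilon$ are all defined
over a single number field (Theorem~\ref{thm:field}). Together with
\eqref{eq:intro1}, this shows that only boundedly many quadratic irrationals
$t$, counted modulo $\Q$, have $\cf(x+t)>\cdim(x)+\varepsilon$
(Theorem~\ref{thm:quadratic}). In particular, for every real $x$,
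\[
 \cdim(x)=\lim_{n\to\infty}\cf(x+n\sqrt2)
 =\lim_{\substack{n\to\infty\\ \sqrt n\notin\Z}}\cf(x+\sqrt n)
 =\lim_{n\to\infty}\cf(2^{1/n}x).
\]

We then prove three converses. The hypothesis on $\theta$ is necessary
(Theorem~\ref{thm:iff}). For $\theta=\sqrt2$, the constant in
\eqref{eq:intro2} is optimal for every $k$ (Theorem~\ref{thm:sharp}). Every
non-negative sequence with sum at most $1/8$ is exactly the sequence of
defects of the translations by $j\sqrt2$, $j\in\Z$, at some real
(Theorem~\ref{thm:inverse}). We borrow the word ``defect'' from value
distribution theory, where \eqref{eq:intro1} and this last result have
analogues in Nevanlinna's defect relation and Drasin's solution of the inverse
problem \cite{Drasin}. Finally, we transfer \eqref{eq:intro2} and its
optimality to classical Hausdorff dimension (Theorem~\ref{thm:faithful}).

The proofs start from the observation that a positive defect forces a long gap
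between consecutive convergents at each precision where $x$ is most
compressible. We show that many images of one real cannot have long gaps at
the same precision. For progressions this is Theorem~\ref{thm:AP}, whose proof
is elementary. It implies, for example, that if
$|x+j\sqrt2-p_j/q_j|\le\delta\le1$ for $j=1,\dots,k$, then
$\delta^{k-1}(q_1\cdots q_k)^2\ge c_k>0$, with $c_k$ independent of $x$.
Approximation with independent denominators was studied systematically by
Fishman and Simmons \cite{FS}. For algebraic maps we apply Schmidt's Subspace
Theorem to a tensor power (Theorem~\ref{thm:tower}). Applying that theorem to
a space of polynomials in a well-chosen basis is a known method (see Faltings
and W\"ustholz \cite{FW}, Corvaja and Zannier \cite{CZ}). As in the work of
Roth \cite{Roth} and Wirsing \cite{Wirsing}, the gain comes from the law of
large numbers. Our constructions use Jarn\'ik-type Cantor sets, as did Becher,
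Reimann and Slaman \cite{BRS} in comparing effective dimension with
irrationality exponents.

We leave two questions open. We do not know whether
Theorem~\ref{thm:quadratic} holds for algebraic translates of all degrees, and
we do not determine exactly which sequences with sum between $1/8$ and $1$
occur as defects.

\section{Preliminaries}

Logarithms are to base $2$, and $K$ is prefix-free Kolmogorov complexity. We
write $A\ll B$ for $A=O(B)$, and $|U|$ for the length of an interval $U$. A
real $\theta$ has \emph{irrationality exponent $2$} if for every $\eta>0$
there is a $c>0$ with $|\theta-p/q|\ge cq^{-2-\eta}$ for all integers $p$ and
$q\ge1$. Non-zero rational multiples of such a number have the same property.

Let $y=a_0+[a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$,
$n\ge0$. Then $q_0=1$ and $|q_ny-p_n|<1/q_{n+1}$. The \emph{cylinder} $C_n(y)$
is the closure of the set of irrationals whose expansions begin with
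$a_0,\dots,a_n$. It is an interval, and
\begin{equation}\label{eq:cyl}
 \tfrac12q_n^{-2}\le|C_n(y)|\le q_n^{-2}.
\end{equation}

\subsection{Effective dimensions of a real}

For reals $x$ and $r\ge0$, let
$K_r(x)=\min\{K(w): w\in\Q,\ |x-w|\le2^{-r}\}$. Both dimensions were
originally defined by gales. We use only the following characterizations.

\begin{theorem}[Mayordomo \cite{Mayordomo}, Lutz and Mayordomo \cite{LM}]
For every real $x$, $\cdim(x)=\liminf_{r\to\infty}K_r(x)/r$.
\end{theorem}

\begin{theorem}[Nandakumar, Akhil S, Vishnoi \cite{NSV}]\label{thm:NSV}
For every irrational $y=a_0+[a_1,a_2,\dots]$,
\[
 \cf(y)=\liminf_{n\to\infty}\frac{K(a_1,\dots,a_n)}{-\log|C_n(y)|}.
\]
\end{theorem}

Here $\cf(y)$ means the dimension of the fractional part of $y$. We put
$\cf(y)=0$ for $y\in\Q\cup\{\infty\}$.

An approximation can be refined by supplying further binary digits, so
\begin{equation}\label{eq:lip}
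 K_r(x)\le K_s(x)\le K_r(x)+s-r+O(\log(s+2))\qquad(0\le r\le s).
\end{equation}
If $g$ is a M\"obius map with computable real coefficients and $x$ is not its
pole, then $g$ and its inverse are computable and Lipschitz near $x$ and $gx$.
Hence
\begin{equation}\label{eq:inv}
 K_r(gx)=K_r(x)+O(\log(r+2)).
\end{equation}

\section{Defects and Gaps between Convergents}

\subsection{The scales of a continued fraction}

We first express $\cf(y)$ through the function $K_r(y)$, sampled at the
precisions which the continued fraction visits.

\begin{definition}
The set of \emph{scales} of an irrational $y$ is $S(y)=\{2\log q_n:n\ge0\}$.
\end{definition}

\begin{lemma}\label{lem:scales}
For every irrational $y$,
$\displaystyle\cf(y)=\liminf_{\ell\to\infty,\ \ell\in S(y)}K_\ell(y)/\ell$.
\end{lemma}

\begin{proof}
Let $\ell=2\log q_n$. By Theorem~\ref{thm:NSV} and \eqref{eq:cyl}, it is
enough to show that $K(a_1,\dots,a_n)=K_\ell(y)+O(\log(\ell+2))$. The digits,
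with the constant $a_0$, determine $p_n/q_n$, which is within $2^{-\ell}$ of
$y$. Conversely, let $w$ be a rational within $2^{-\ell}$ of $y$, and let
$m=\lceil\log q_n\rceil$. Then $p_n/q_n$ has denominator at most $2^m$ and is
within $8\cdot4^{-m}$ of $w$. There are at most $17$ such fractions, since
they are $4^{-m}$-separated, and each has two finite expansions. So $w$, $m$
and $O(1)$ further bits determine the digits.
\end{proof}

In particular $\cdim(y)\le\cf(y)\le1$, and both dimensions vanish when $y$ is
computable. Next we measure the gaps in $S(y)$ by a lattice minimum.

\begin{definition}
For $y\in\R$, $r\ge0$ and $T=2^{r/2}$, put
\[
 \|(p,q)\|_{y,r}=\max\{|q|/T,\ T|qy-p|\},\qquad
 \lambda_y(r)=\min_{v\in\Z^2\setminus\{0\}}\|v\|_{y,r}.
\]
The \emph{depth} of $y$ at precision $r$ is $D_y(r)=-2\log\lambda_y(r)$.
\end{definition}

Minkowski's theorem gives $\lambda_y(r)\le1$, so $D_y(r)\ge0$. The function
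$D_y$ is $1$-Lipschitz. A vector attaining the minimum is primitive, and has
$q\ne0$ if $r>0$.

\begin{lemma}\label{lem:depth}
Let $y$ be irrational.
\begin{enumerate}
\item[(a)] If $p/q$ is reduced and $|y-p/q|\le C/q^2$, then
 $D_y(2\log q)\le2\log(1+C)$.
\item[(b)] For all $r\ge0$, $\dist(r,S(y))\le D_y(r)\le\dist(r,S(y))+2$.
\item[(c)] If $y$ has irrationality exponent $2$, then $D_y(r)=o(r)$.
\item[(d)] For every rational $w$, $\cf(y+w)=\cf(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $T=q$, so non-zero multiples of $(p,q)$ have norm at least $1$. Any
other non-zero integer vector $(p',q')$ satisfies
\[
 1\le|pq'-p'q|\le q|q'y-p'|+|q'||qy-p|\le(1+C)\|(p',q')\|_{y,2\log q}.
\]

(b) By (a), $D_y\le2$ on $S(y)$, which gives the upper bound. If
$q_n\le T<q_{n+1}$, then $\|(p_n,q_n)\|_{y,r}\le\max\{q_n/T,T/q_{n+1}\}$,
which gives the lower bound.

(c) For $r>0$ a minimal vector has $1\le|q|\le T$. Hence, for every $\eta>0$,
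$\lambda_y(r)^2\ge|q||qy-p|\gg T^{-\eta}$.

(d) If $w=a/b$ with $b\ge1$, then
$\|(bp+aq,bq)\|_{y+w,r}=b\|(p,q)\|_{y,r}$. By symmetry,
$D_{y+w}=D_y+O(1)$. By (b), each of $S(y)$ and $S(y+w)$ lies within a bounded
distance of the other. Now apply \eqref{eq:lip}, \eqref{eq:inv} and
Lemma~\ref{lem:scales}.
\end{proof}

\subsection{From bounds on depths to bounds on defects}

A continued fraction with a positive defect must skip a whole range of scales
around each precision at which the real is most compressible. This gives the
following lemma.

\begin{lemma}\label{lem:transfer}
Let $y_1,\dots,y_k$ be irrationals with $K_r(y_i)=K_r(x)+o(r)$, and suppose
that $\sum_iD_{y_i}(r)\le\sigma r+o(r)$. Put $\alpha=\cdim(x)$,
$\beta_i=\cf(y_i)$ and $\beta=\min_i\beta_i$. Then
\[
 \sum_{i=1}^k(\beta_i-\alpha)\le\sigma
 \qquad\text{and}\qquad
 (k-\sigma)\,\beta(1-\alpha)\le(k+\sigma)\,\alpha(1-\beta).
\]
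\end{lemma}

\begin{proof}
Suppose $\alpha<a<b<\beta_i$. There are arbitrarily large $r$ with
$K_r(x)\le ar$. We claim that for all sufficiently large such $r$,
\begin{equation}\label{eq:gap}
 S(y_i)\cap[Lr,Rr]=\emptyset,\qquad\text{where }L=\frac ab,\quad
 R=\frac{1-a}{1-b}.
\end{equation}
Indeed, if $Lr\le\ell\le r$, then $K_\ell(x)\le ar\le b\ell$. If
$r\le\ell\le Rr$, then $K_\ell(x)\le ar+\ell-r+o(\ell)\le b\ell+o(\ell)$, by
\eqref{eq:lip}. Since $b<\beta_i$, Lemma~\ref{lem:scales} excludes both cases
for large $\ell\in S(y_i)$.

Both $1-L$ and $R-1$ are at least $b-a$. So \eqref{eq:gap} and
Lemma~\ref{lem:depth}(b) give $D_{y_i}(r)\ge(b-a)r$. Apply this to all $i$
with $\beta_i>\alpha$, using one $a$ and numbers $b_i\in(a,\beta_i)$. We get
$\sum(b_i-a)\le\sigma$. Letting $a\to\alpha$ and $b_i\to\beta_i$ proves the
first inequality.

The second inequality is trivial if $\beta=\alpha$. Otherwise take
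$\alpha<a<b<\beta$. By \eqref{eq:gap}, all $k$ depths at the precision
$(L+R)r/2$ are at least $(R-L)r/2$. Hence $k(R-L)\le\sigma(R+L)$, that is,
$(k-\sigma)b(1-a)\le(k+\sigma)a(1-b)$. Let $a\to\alpha$ and $b\to\beta$.
\end{proof}

\section{Translates along an Arithmetic Progression}

A single depth $D_y(r)$ can be as large as $r$. In this section we show that
when the common difference is badly approximable, the depths of $k$ terms of a
progression add up to no more than this, apart from a constant. We need a
standard count of lattice points.

\begin{lemma}\label{lem:count}
Let $\theta,\xi\in\R$, $C\ge1$, $r\ge0$ and $T=2^{r/2}$. At most
$15C^2/\lambda_\theta(r)$ integer pairs $(p,q)$ satisfy $|q|\le CT$ and
$|q\theta-p-\xi|\le C/T$.
\end{lemma}

\begin{proof}
Let $(p_0,q_0)$ attain $\lambda=\lambda_\theta(r)\le1$. For a pair as in the
statement, the integer
\[
 pq_0-qp_0=q(q_0\theta-p_0)-q_0(q\theta-p-\xi)-q_0\xi
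\]
is within $2C$ of $-q_0\xi$, so it takes at most $4C+1$ values. Two pairs
giving the same value differ by an integer multiple of $(p_0,q_0)$, and their
difference has norm at most $2C$. So each value comes from at most
$2C/\lambda+1$ pairs.
\end{proof}

\begin{theorem}\label{thm:AP}
For every set $J$ of $k\ge1$ integers there is a constant $C_J$ such that, for
all reals $x,\theta$ and all $r>0$,
\[
 \sum_{j\in J}D_{x+j\theta}(r)\le r+(k-1)D_\theta(r)+C_J.
\]
\end{theorem}

\begin{proof}
Let $T=2^{r/2}$. For $j\in J$, let $(p_j,q_j)$ attain
$\lambda_j=\lambda_{x+j\theta}(r)$, and put $w_j=p_j-q_j(x+j\theta)$. Then
$0<|q_j|\le\lambda_jT$ and $|w_j|\le\lambda_j/T$. Consider the box
\[
 \mathcal B=\{n\in\Z^J: 0\le n_j\le1/\lambda_j\text{ for all }j\},
\]
which has at least $\prod_j\lambda_j^{-1}$ elements. To $n\in\mathcal B$ we
attach the integers
\[
 A_i=\sum_{j\in J}n_jq_j\,j^i,\qquad B_i=\sum_{j\in J}n_jp_j\,j^i
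 \qquad(0\le i<k),
\]
where $0^0=1$. The Vandermonde matrix is invertible and no $q_j$ vanishes, so
$A_0,\dots,A_{k-1}$ determine $n$.

Let $C=\sum_{j\in J}(1+|j|)^k$. Then $|A_i|\le CT$ for all $i$, and for
$1\le i<k$,
\[
 |B_{i-1}-xA_{i-1}-\theta A_i|
 =\Bigl|\sum_{j\in J}n_jw_j\,j^{i-1}\Bigr|\le C/T.
\]
There are at most $3CT$ possible values of $A_0$. Once $A_{i-1}$ is fixed,
Lemma~\ref{lem:count} with $\xi=-xA_{i-1}$ leaves at most
$15C^2/\lambda_\theta(r)$ possible values of $A_i$. Therefore
\[
 \prod_{j\in J}\lambda_j^{-1}\le|\mathcal B|
 \le3CT\bigl(15C^2/\lambda_\theta(r)\bigr)^{k-1}.
\]
Taking twice the logarithm gives the theorem.
\end{proof}

Combining this bound with Lemma~\ref{lem:transfer}, we obtain the defect
relation.

\begin{theorem}\label{thm:defect}
Let $\theta$ be a computable real with irrationality exponent $2$. Let $x$ be
any real, and let $\alpha=\cdim(x)$. Then
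\[
 \sum_{j\in\Q}\bigl(\cf(x+j\theta)-\alpha\bigr)\le1,
\]
where all terms are non-negative. For every set $J$ of $k\ge2$ rationals,
\[
 \min_{j\in J}\cf(x+j\theta)\le\frac{(k+1)\alpha}{k-1+2\alpha}
 \le\frac{k+1}{k-1}\,\alpha.
\]
\end{theorem}

\begin{proof}
If some $x+j\theta$ is rational, then $x$ is computable and all the dimensions
vanish. Assume otherwise. The terms are non-negative by \eqref{eq:inv} and
Lemma~\ref{lem:scales}, so it is enough to treat a finite set $J\subset\Q$.
Replacing $\theta$ by $\theta/N$ for a common denominator $N$, we may assume
$J\subset\Z$. Theorem~\ref{thm:AP} and Lemma~\ref{lem:depth}(c) give
$\sum_{j\in J}D_{x+j\theta}(r)\le r+o(r)$. Both assertions now follow from
Lemma~\ref{lem:transfer} with $\sigma=1$.
\end{proof}

\section{Algebraic Changes of Variable}

In this section, an \emph{algebraic map} is a M\"obius map with real algebraic
coefficients. It is \emph{defined over} a field $F$ if its coefficients can be
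rescaled to lie in $F$. We write $\Q(g_1,\dots,g_i)$ for the smallest field
over which $g_1,\dots,g_i$ are defined. We call $g_1,\dots,g_k$ a \emph{tower}
if no $g_i$ is defined over $\Q(g_1,\dots,g_{i-1})$.

\begin{theorem}[Subspace Theorem, Schmidt \cite{Schmidt}]\label{thm:subspace}
Let $L_1,\dots,L_N$ be linearly independent linear forms in $N$ variables with
algebraic coefficients, and let $\eta>0$. The non-zero $v\in\Z^N$ with
$\prod_m|L_m(v)|\le\|v\|^{-\eta}$ lie in finitely many proper subspaces of
$\Q^N$.
\end{theorem}

For a tower, the next lemma will rule out the exceptional subspaces.

\begin{lemma}\label{lem:indep}
If $x$ is transcendental and $g_1,\dots,g_k$ is a tower, then the $2^k$
products $\prod_{i\in I}g_ix$, $I\subseteq\{1,\dots,k\}$, are linearly
independent over $\Q$.
\end{lemma}

\begin{proof}
Let $F=\Q(g_1,\dots,g_{k-1})$. Suppose $g_kx=R(x)$ with $R\in F(X)$. Since $x$
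is transcendental, $g_k=R$ as rational functions. Writing $R$ in lowest terms
shows that $g_k$ is defined over $F$, a contradiction. So $g_kx\notin F(x)$.
A rational linear relation among the products has the form $U+V\,g_kx=0$,
where $U,V\in F(x)$ are rational combinations of the products for
$g_1,\dots,g_{k-1}$. Hence $U=V=0$, and we conclude by induction on $k$.
\end{proof}

The Subspace Theorem does not allow the transcendental number $x$ as a
coefficient. We remove $x$ by using the action of $\mathrm{SL}_2$.

\begin{theorem}\label{thm:tower}
If $x$ is a transcendental real and $g_1,\dots,g_k$ is a tower, then
\[
 \sum_{i=1}^kD_{g_ix}(r)\le\sqrt{3k}\;r+o(r).
\]
\end{theorem}

\begin{proof}
Let $N=2^k$. Under the diagonal action of $\mathrm{SL}_2$, the space
$\Q^N=(\Q^2)^{\otimes k}$ is a direct sum of symmetric powers
$\mathrm{Sym}^s\Q^2$. Choose a basis $e_1,\dots,e_N$ made up of bases of the
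summands, and let $s_m$ be the degree of the summand containing $e_m$. The
weights of the tensor power are the sums $\pm1\pm\dots\pm1$, whose mean square
is $k$. The weights of $\mathrm{Sym}^s$ are $s,s-2,\dots,-s$, whose mean
square is $s(s+2)/3$. Hence $N^{-1}\sum_ms_m(s_m+2)=3k$, and by the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:spin}
 \sum_ms_m\le N\sqrt{3k}.
\end{equation}
Represent each $g_i$ by an invertible real algebraic matrix. Let $L_m(v)$ be
the $e_m$-coordinate of $(g_1^{-1}\otimes\dots\otimes g_k^{-1})v$. These forms
are linearly independent and have algebraic coefficients.

Let $r>0$, $T=2^{r/2}$ and $y_i=g_ix$. Implied constants below do not depend
on $r$. Let the column vector $v_i=(p_i,q_i)$ attain
$\lambda_i=\lambda_{y_i}(r)$. Put $v=v_1\otimes\dots\otimes v_k$ and
$\Lambda=\prod_i\lambda_i$. Then $v$ is a non-zero integer vector with
$\|v\|\ll T^k$. If
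$g_i=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and
$g_i^{-1}v_i=(P,Q)$, then
\[
 q_iy_i-p_i=\frac{ad-bc}{cx+d}\,(Qx-P),\qquad q_i=(cx+d)Q-c(Qx-P).
\]
So $|Qx-P|\ll\lambda_i/T$ and $|Q|\ll\lambda_iT$. In other words,
\[
 \|Wg_i^{-1}v_i\|\ll\lambda_i,\qquad\text{where }
 W=\begin{pmatrix}T&-Tx\\0&1/T\end{pmatrix}\in\mathrm{SL}_2(\R).
\]
The matrix $W$ is the same for every $i$. It therefore maps
$\sum_mL_m(v)e_m$ to a vector of norm $O(\Lambda)$, and it preserves each
summand. The entries of $W^{-1}$ are $O(T)$, so $W^{-1}$ acts on
$\mathrm{Sym}^s$ with norm $O(T^s)$. Thus $|L_m(v)|\ll\Lambda T^{s_m}$, and by
\eqref{eq:spin},
\[
 \prod_m|L_m(v)|\ll\bigl(\Lambda T^{\sqrt{3k}}\bigr)^N.
\]

Suppose the theorem fails. Then for some $\eta>0$ and an unbounded set of $r$,
we have $\Lambda\le T^{-\sqrt{3k}-\eta}$. The product is then
$O(T^{-2\eta})$, which is at most $\|v\|^{-\eta/k}$ for large $r$. By
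Theorem~\ref{thm:subspace}, a single non-zero rational linear form vanishes at
$v$ for an unbounded set of $r$. Since $|y_i-p_i/q_i|\le1/T$, the vectors
$v/(q_1\cdots q_k)$ converge to $(y_1,1)\otimes\dots\otimes(y_k,1)$. The form
vanishes at this limit, contrary to Lemma~\ref{lem:indep}.
\end{proof}

\begin{theorem}\label{thm:field}
Let $x\in\R$ and $\varepsilon>0$. Let $G$ be any set of algebraic maps such
that $\cf(gx)>\cdim(x)+\varepsilon$ for all $g\in G$. Then there are
$g_1,\dots,g_k\in G$, with $0\le k<3/\varepsilon^2$, such that every member of
$G$ is defined over $\Q(g_1,\dots,g_k)$.
\end{theorem}

\begin{proof}
If $x$ is algebraic, all the dimensions vanish and $G$ is empty. Otherwise, let
$g_1,\dots,g_k$ be a non-empty tower in $G$. Theorem~\ref{thm:tower},
\eqref{eq:inv} and Lemma~\ref{lem:transfer} give $k\varepsilon<\sqrt{3k}$, so
$k<3/\varepsilon^2$. A longest tower in $G$, possibly empty, has the required
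property.
\end{proof}

We can now put the two bounds together.

\begin{theorem}\label{thm:quadratic}
Let $x\in\R$ and $\varepsilon>0$. The real quadratic irrationals $t$ with
$\cf(x+t)>\cdim(x)+\varepsilon$ fall into at most
$2^{3/\varepsilon^2}/\varepsilon$ classes modulo $\Q$. Moreover,
\[
 \cdim(x)=\lim_{\substack{n\to\infty\\ \sqrt n\notin\Z}}\cf(x+\sqrt n)
 =\lim_{n\to\infty}\cf(2^{1/n}x).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:field} to the translations by these $t$. They all lie
in a field generated by fewer than $3/\varepsilon^2$ square roots, and this
field has at most $2^{3/\varepsilon^2}$ quadratic subfields $\Q(\sqrt m)$.
Each class modulo $\Q$ in $\Q(\sqrt m)$ has a unique representative $j\sqrt m$
with $j\in\Q$. The defect is constant on the class by
Lemma~\ref{lem:depth}(d). By Theorem~\ref{thm:defect}, it exceeds
$\varepsilon$ for at most $1/\varepsilon$ values of $j$. This proves the
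bound.

The first limit follows because the square roots of non-squares are distinct
modulo $\Q$. The second follows from Theorem~\ref{thm:field}, because a number
field contains $2^{1/n}$ for only finitely many $n$.
\end{proof}

\section{Reals with Prescribed Defects}

We now prove the converses to Theorem~\ref{thm:defect}. All three use a random
point of a Cantor set which stays close to a sequence of rational
progressions.

\subsection{Cantor sets with a given complexity function}

\begin{lemma}\label{lem:cantor}
For $n\ge1$, let $P_n=b_n+M_n^{-1}\Z$, where $b_n$ is rational and $M_n$ is a
positive integer, and put $\kappa_n=\log M_n$. Let $u_n$ be reals such that
\begin{equation}\label{eq:growth}
 u_n\ge\kappa_n+1,\qquad\kappa_{n+1}\ge(n+2)u_n,\qquad
 K(b_n,M_n)=o(\kappa_n).
\end{equation}
Define $f(\rho)=\kappa_n+\max\{0,\rho-u_n\}$ for
$\kappa_n\le\rho<\kappa_{n+1}$. There are a compact set $E$ and a non-atomic
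probability measure $\nu$ on $E$ with the following properties.
\begin{enumerate}
\item[(a)] For each $n$, $E\subseteq\bigcup_{z\in P_n}[z,z+2^{-u_n}]$.
\item[(b)] Uniformly over intervals $I$ of length $2^{-\rho}$,
 $\nu(I)\le2^{-f(\rho)+o(\rho)}$.
\item[(c)] For $\nu$-almost every $x$, $K_\rho(x)=f(\rho)+o(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the single interval $[b_1,b_1+2^{-u_1}]$ of level $1$. Inside each
interval of level $n$, choose $N_{n+1}=\lfloor2^{-u_n}M_{n+1}\rfloor-1$
intervals $[z,z+2^{-u_{n+1}}]$ with $z\in P_{n+1}$, and share its mass equally
among them. They are disjoint, and
$N_{n+1}\ge\frac122^{-u_n}M_{n+1}\ge2$. This defines $E$ and $\nu$, and (a)
holds.

The mass $w_n$ of an interval of level $n\ge2$ is at most
$1/N_n=2^{-\kappa_n+o(\kappa_n)}$. If $\kappa_n\le\rho\le u_n$, then $I$ meets
at most three intervals of level $n$. If $u_n\le\rho<\kappa_{n+1}$, then $I$
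meets at most $3\cdot2^{-\rho}M_{n+1}$ intervals of level $n+1$, so
$\nu(I)\le6w_n2^{u_n-\rho}$. This proves (b).

The left endpoint of an interval of level $n$ is determined by $(b_n,M_n)$ and
an index at most $M_n$. So $K_{u_n}(x)\le\kappa_n+o(\kappa_n)$ on $E$, and
\eqref{eq:lip} gives the upper bound in (c). For $\eta>0$, the set of $x$ with
$K_\rho(x)\le f(\rho)-\eta\rho$ is covered by $O(2^{f(\rho)-\eta\rho})$
intervals of length $2^{-\rho}$. By (b), its measure is at most
$2^{-\eta\rho+o(\rho)}$. The Borel--Cantelli lemma gives the lower bound for
integer $\rho$. This suffices, since $f(\rho)=f(\lfloor\rho\rfloor)+o(\rho)$.
\end{proof}

The ratio $f(\rho)/\rho$ is smallest near $u_n$. If a translate of $P_n$ has
small denominators, the corresponding continued fraction skips these scales.

\begin{lemma}\label{lem:skip}
In Lemma~\ref{lem:cantor}, suppose that $\kappa_n=(\kappa+o(1))r_n$ and
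$u_n=ur_n$, where $\kappa>0$ and $u\ge1$. Then $\cdim(x)=\kappa/u$ for
$\nu$-almost every $x$.

Suppose further that $\theta$ is computable and that $\theta_n$ are rationals
with $|\theta-\theta_n|\le2^{-r_n}$. Let $j\in\Z$ and $0\le h<1$ be such that
all elements of $P_n+j\theta_n$ have denominator at most
$2^{(1-h+o(1))r_n/2}$. Put
\[
 \beta=\min\Bigl\{\frac{\kappa}{1-h},\ 1-\frac{u-\kappa}{1+h}\Bigr\}.
\]
Then $f(\ell)\ge(\beta-o(1))\ell$ for $\ell\in S(x+j\theta)$, uniformly over
$x\in E$ with $x+j\theta$ irrational. In particular,
$\cf(x+j\theta)\ge\beta$ for $\nu$-almost every $x$.
\end{lemma}

\begin{proof}
The minimum of $f(\rho)/\rho$ on $[\kappa_n,\kappa_{n+1})$ is $\kappa_n/u_n$,
so Lemma~\ref{lem:cantor}(c) gives the first assertion.

For $x\in E$, the number $x+j\theta$ is within $(1+|j|)2^{-r_n}$ of
$P_n+j\theta_n$. Hence $D_{x+j\theta}(r_n)\ge(h-o(1))r_n$, uniformly in $x$.
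By Lemma~\ref{lem:depth}(b), a scale $\ell\in[\kappa_n,\kappa_{n+1})$ of
$x+j\theta$ satisfies $\ell\le(1-h+o(1))r_n$ or $\ell\ge(1+h-o(1))r_n$. In the
first case use $f(\ell)/\ell\ge\kappa_n/\ell$, and in the second use
$f(\ell)/\ell\ge1-(u_n-\kappa_n)/\ell$. The last assertion follows from
Lemma~\ref{lem:cantor}(c), \eqref{eq:inv} and Lemma~\ref{lem:scales}.
\end{proof}

\begin{theorem}\label{thm:iff}
A computable real $\theta$ satisfies
$\lim_{n\to\infty}\cf(x+n\theta)=\cdim(x)$ for every real $x$ if and only if
it has irrationality exponent $2$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:defect}. Suppose that $\theta$ does
not have exponent $2$. Then there are $v>2$ and fractions $c/a$, with $a$
arbitrarily large, such that $|\theta-c/a|\le a^{-v}$ and $K(a)=o(\log a)$.
For rational $\theta$, multiply its denominator by powers of $2$. For
irrational $\theta$, the reduced approximations of this quality with large $a$
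are convergents, by Legendre's criterion. They can be computed from their
indices, which are $O(\log a)$.

Choose such fractions $\theta_n=c_n/a_n$ with $a_n$ growing fast enough for
\eqref{eq:growth}, taking $P_n=a_n^{-1}\Z$ and $u_n=r_n=v\log a_n$.
Lemma~\ref{lem:skip} applies to every $j\in\Z$ with $\kappa=1/v$, $u=1$ and
$h=1-2/v$, and these values give $\beta=1/2$. So some $x$ has
$\cdim(x)=1/v<1/2\le\cf(x+j\theta)$ for all $j\in\Z$.
\end{proof}

\subsection{Translates by multiples of \texorpdfstring{$\sqrt2$}{sqrt 2}}

When $\theta=\sqrt2$, the small denominators have to come from cancellation.
We obtain it from convergents whose denominators factor in prescribed
proportions. The use of cyclotomic factorizations to find integers with only
small prime factors is a familiar device (see, for example, \cite{BW}).

\begin{lemma}\label{lem:pell}
Let $h_0,\dots,h_s\ge0$ have sum $1$, and let $\eta>0$. There are coprime
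positive integers $a,c$, with $a$ arbitrarily large and
$|\sqrt2-c/a|\le a^{-2}$, and a factorization $a=m_0\cdots m_s$ into pairwise
coprime positive integers, such that
\[
 |\log m_i-h_i\log a|\le\eta\log a\quad(0\le i\le s),\qquad
 K(c,m_0,\dots,m_s)\le\eta\log a.
\]
\end{lemma}

\begin{proof}
Let $\omega=1+\sqrt2$ and $\bar\omega=1-\sqrt2$, and let
$U_d=(\omega^d-\bar\omega^d)/(\omega-\bar\omega)$ be the Pell numbers. Let $N$
be the product of all odd primes up to a large bound, so that Euler's function
satisfies $\varphi(N)=o(N)$. Write $\omega^N=c+a\sqrt2$. Then $a=U_N$ and
$c^2-2a^2=-1$. So $a$ is odd and coprime to $c$, and $|\sqrt2-c/a|\le a^{-2}$.

We have $U_d=\prod_{e\mid d,\,e>1}\Psi_e$, where $\Psi_e$ is the value of the
$e$th homogeneous cyclotomic polynomial at $(\omega,\bar\omega)$. It is an
integer with $|\Psi_e|\le(\omega+|\bar\omega|)^{\varphi(e)}\le3^{\varphi(e)}$.
Let $p$ be a prime dividing $a$, and let $d$ be the least positive index with
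$p\mid U_d$. Since $p$ is odd, Lucas's laws of apparition and repetition (see
\cite{Carmichael}) give $d\mid N$ and $v_p(U_N)=v_p(U_d)+v_p(N/d)$, where $v_p$
is the $p$-adic valuation. By minimality of $d$, $v_p(U_d)=v_p(\Psi_d)$. Hence
$p^{v_p(a)}\le N3^{\varphi(N)}$. As $\log a=N\log\omega+O(1)$, this is at most
$a^\eta$ for large $N$.

List the prime powers $p^{v_p(a)}$ in increasing order. Cut the list at the
first places where the running product reaches
$a^{h_0},a^{h_0+h_1},\dots,a$, and let $m_0,\dots,m_s$ be the products of the
resulting, possibly empty, blocks. They have the required sizes. The number
$N$ and the cuts describe all the data in $O((s+1)\log N)$ bits.
\end{proof}

We use the lemma as follows. Fix $0<\kappa\le1/2$ and $u\ge1$. For each $n$,
let $J_n\subset\Z$ be finite, with weights $h_{n,j}\ge0$, $j\in J_n$, whose
sum is $1-2\kappa$. Lemma~\ref{lem:pell}, with $\eta=\kappa/n$, gives
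$\theta_n=c_n/a_n$ and a factorization
\[
 a_n=M_n\prod_{j\in J_n}m_{n,j},
\]
where $M_n$ has weight $2\kappa$ and $m_{n,j}$ has weight $h_{n,j}$. Put
$r_n=2\log a_n$, $u_n=ur_n$ and
\begin{equation}\label{eq:P}
 P_n=\{e/a_n: e\in\Z,\ e+jc_n\equiv0\pmod{m_{n,j}}
 \text{ for all }j\in J_n\}.
\end{equation}
By the Chinese remainder theorem, $P_n$ is a progression of step $1/M_n$,
computable from $J_n$, $c_n$ and the factorization. Also
$\log M_n=(\kappa+o(1))r_n$. Taking each $a_n$ large enough in terms of $n$,
$J_n$ and $a_{n-1}$, we ensure \eqref{eq:growth} and $r_n\ge n^2$. For
$j\in J_n$, the denominators in $P_n+j\theta_n$ divide $a_n/m_{n,j}$. Thus
Lemma~\ref{lem:skip} applies to $j$ and $h$, with $\theta=\sqrt2$, whenever
$h_{n,j}=h$ for all large $n$.

\begin{theorem}\label{thm:sharp}
For every set $J$ of $k\ge2$ integers,
\[
 \sup_{x:\ \cdim(x)>0}\ \frac{\min_{j\in J}\cf(x+j\sqrt2)}{\cdim(x)}
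 =\frac{k+1}{k-1}.
\]
\end{theorem}

\begin{proof}
The upper bound is in Theorem~\ref{thm:defect}. For $0<\beta<1/2$, put
\[
 h=\frac{1-2\beta}{k-2\beta},\qquad\kappa=\beta(1-h),\qquad u=1+h-2\beta h.
\]
Then $kh=1-2\kappa$ and $u\ge1$, so we may use \eqref{eq:P} with $J_n=J$ and
all weights equal to $h$. Both terms of the minimum in Lemma~\ref{lem:skip}
equal $\beta$. So some $x$ has $\cdim(x)=\kappa/u$ and
$\cf(x+j\sqrt2)\ge\beta$ for all $j\in J$. Its ratio is at least $u/(1-h)$,
which tends to $(k+1)/(k-1)$ as $\beta\to0$.
\end{proof}

With unequal weights, we can prescribe all the dimensions at once.

\begin{theorem}\label{thm:inverse}
Let $0<\alpha\le1/2$, and let $\beta_j\ge\alpha$, $j\in\Z$, satisfy
$\sum_j(1-\alpha/\beta_j)\le1-2\alpha$. Then there is a real $x$ with
\[
 \cdim(x)=\alpha\qquad\text{and}\qquad\cf(x+j\sqrt2)=\beta_j
 \quad\text{for all }j\in\Z.
\]
In particular, every non-negative sequence with sum at most $1/8$ is the
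sequence of defects $\beta_j-\alpha$ of a real of dimension $\alpha=1/4$.
\end{theorem}

\begin{proof}
Put $h_j=1-\alpha/\beta_j$, $\kappa=\alpha$ and $u=1$. Use \eqref{eq:P} with
$J_n=\{-n,\dots,n+1\}$. Give weight $h_j$ to each $j$ with $|j|\le n$, and give
the remaining weight to $n+1$. Since $h_j\le1-2\alpha$, we have
$\beta_j=\alpha/(1-h_j)\le(\alpha+h_j)/(1+h_j)$. By Lemma~\ref{lem:skip},
$\nu$-almost every $x$ has $\cdim(x)=\alpha$ and $\cf(x+j\sqrt2)\ge\beta_j$
for all $j$.

It remains to prove the reverse inequality almost everywhere, for a fixed $j$.
Let $n\ge|j|$. Let $e/a_n\in P_n$ be the point assigned to $x$ by
Lemma~\ref{lem:cantor}(a), and let $q$ be the reduced denominator of
$(e+jc_n)/a_n$. We compute $q$ by considering each factor of $a_n$.

The factor $m_{n,j}$ divides $e+jc_n$. For $i\ne j$, the number
$\gcd(e+jc_n,m_{n,i})$ divides $(j-i)c_n$ and is coprime to $c_n$, so it is at
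most $2n+1$. The product of these numbers is $2^{o(r_n)}$.

Now consider $M_n$, and fix $\eta>0$. At most $\tau(M_n)M_n^{1-\eta}$ residues
$e$ modulo $M_n$ have $\gcd(e+jc_n,M_n)>M_n^\eta$, where
$\tau(M_n)=M_n^{o(1)}$ is the number of divisors. The numerators in
\eqref{eq:P} form a progression whose step $a_n/M_n$ is coprime to $M_n$. Since
$E$ is bounded, each residue accounts for $O(1)$ of the intervals in
Lemma~\ref{lem:cantor}(a) that meet $E$. Each has measure at most
$M_n^{-1+o(1)}$. So the exceptional $x$ have measure at most
$M_n^{-\eta+o(1)}$. By the Borel--Cantelli lemma,
$\gcd(e+jc_n,M_n)=2^{o(r_n)}$ for almost every $x$.

For such $x$, we conclude that $2\log q=(1-h_j+o(1))r_n$. The fraction is
within $(1+|j|)/a_n^2\le(1+|j|)/q^2$ of $x+j\sqrt2$. By
Lemma~\ref{lem:depth}(a) and (b), $x+j\sqrt2$ has a scale $\ell=2\log q+O(1)$.
Since $\ell\le r_n+O(1)$, we have $K_\ell(x)\le(\alpha+o(1))r_n$.
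Lemma~\ref{lem:scales} now gives
$\cf(x+j\sqrt2)\le\alpha/(1-h_j)=\beta_j$.

For the last assertion, note that $1-\alpha/\beta_j\le4(\beta_j-\alpha)$ when
$\alpha=1/4$.
\end{proof}

\section{Faithfulness of Translated Cylinders}

For $\theta\in\R$ and $J\subseteq\Z$, let $\Phi(\theta,J)$ be the family of
intervals $C-j\theta$, where $C$ is a cylinder and $j\in J$. For such a family
$\Phi$, let $\dim_\Phi$ be defined like Hausdorff dimension $\dim_H$, but with
covers drawn from $\Phi$. The family is \emph{faithful} if
$\dim_\Phi E=\dim_HE$ for every $E\subseteq\R$. We pass from points to sets by
the point-to-set principle.

\begin{theorem}[J.~Lutz and N.~Lutz \cite{LL}]\label{thm:psp}
For every non-empty $E\subseteq\R$,
$\dim_HE=\min_A\sup_{x\in E}\cdim^A(x)$, where $A$ ranges over all oracles.
\end{theorem}

\begin{theorem}\label{thm:faithful}
Let $\theta$ be any real with irrationality exponent $2$, and let
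$\Phi=\Phi(\theta,J)$. If $J$ has $k\ge2$ elements, then for every
$E\subseteq\R$,
\[
 \dim_HE\le\dim_\Phi E\le\frac{k+1}{k-1}\,\dim_HE.
\]
If $J$ is infinite, then $\Phi$ is faithful. For $\theta=\sqrt2$, the constant
is optimal for every such finite $J$. Hence $\Phi(\sqrt2,J)$ is faithful if and
only if $J$ is infinite.
\end{theorem}

\begin{proof}
The lower bound is immediate. Since $k\ge2$ and $\theta$ is irrational, every
real lies in arbitrarily short members of $\Phi$. So we may discard the
countably many $x\in E$ for which some $x+j\theta$ is rational. Take a
minimizing oracle $A$ in Theorem~\ref{thm:psp}, and enlarge it to compute
$\theta$. The proof of Theorem~\ref{thm:defect} relativizes to $A$, with $\cf$
read as the quantity in Theorem~\ref{thm:NSV}.

Let $s>\frac{k+1}{k-1}\dim_HE$, and encode a member of $\Phi$ by $j$ and its
digits. Then each $x\in E$ lies in infinitely many $U\in\Phi$ with
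$K^A(U)\le-s\log|U|$. By Kraft's inequality, the sum of $|U|^s$ over all such
$U$ is at most $1$. Omitting finitely many of them leaves covers of $E$ with
arbitrarily small sum. So $\dim_\Phi E\le s$. For infinite $J$, apply this to
finite subsets and let $k\to\infty$.

Now let $\theta=\sqrt2$, and take $E$, $\nu$ and $\beta$ from the proof of
Theorem~\ref{thm:sharp}. The set $E$ is covered by $O(M_n)$ intervals of
length $2^{-u_n}$, so $\dim_HE\le\kappa/u$. If $U=C-j\theta\in\Phi$ has
positive measure, it contains an $x\in E$ with $x+j\theta$ irrational. By
\eqref{eq:cyl}, $|U|\le2^{-\ell}\le2|U|$ for some $\ell\in S(x+j\theta)$.
Lemmas~\ref{lem:cantor}(b) and~\ref{lem:skip} give
$\nu(U)\le|U|^{\beta-o(1)}$, uniformly as $|U|\to0$. So for $s<\beta$, every
sufficiently fine cover of $E$ from $\Phi$ has $\sum|U|^s\ge1$. Thus
$\dim_\Phi E\ge\beta$, and $\beta u/\kappa\to(k+1)/(k-1)$ as $\beta\to0$.
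Finally, any finite $J$ is contained in a finite set with at least two
elements, so no finite $J$ gives a faithful family.
\end{proof}

\end{document}
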